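\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.2cm]{geometry}
\setenumerate[1]{label=(\roman*),font=\normalfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ttG}{\mathtt G}
\newcommand{\ttP}{\mathtt P}
\newcommand{\sK}{\mathsf K}
\newcommand{\sA}{\mathsf A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Correction terms for the diameter of weighted recursive graphs and preferential attachment graphs}
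\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A weighted recursive graph receives its vertices one at a time, and each of them sends $m\ge2$ edges to earlier vertices picked according to prescribed weights. Uniform attachment and affine preferential attachment are particular cases. For the latter, only the leading order of the diameter was known. We determine the diameter up to an additive constant. For preferential attachment with parameter $\delta>0$, it is $\log_\nu n+\frac12\log_\nu\log n+2\log_m\log n+O_{\P}(1)$, where $\nu$ is the growth rate of the local limit. For the Barab\'asi--Albert model, $\delta=0$, it is $\Lambda^{-1}\li(\Lambda\log n)+2\log_m\log n-\log\log\log n+O_{\P}(1)$, where $\li$ is the logarithmic integral and $\Lambda^{-1}=\log\frac{m+1}{m-1}$.
\end{abstract}

\section{Introduction}

The largest distances in growing random trees are known with great precision. For weighted recursive trees and affine preferential attachment trees, Pain and S\'enizergues \cite{PS} determined the height and the diameter up to a tight error. The models used to describe networks, starting with that of Barab\'asi and Albert \cite{BA}, let each new vertex send $m\ge2$ edges. Cycles then appear, and the diameter is no longer governed by the maximum of a branching random walk. Its first order was found by Bollob\'as and Riordan \cite{BR} for the Barab\'asi--Albert model, and in 2025 by Du, Gong, Li and Zhu \cite{DGLZ} when the degrees have finite variance. In both cases we obtain here all the terms of the expansion that tend to infinity. After stating the results, we compare them with earlier work and outline the proofs.

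\subsection{Definition of the model and assumptions}

\paragraph{Definition of weighted recursive graphs}
Fix an integer $m\ge2$ and non-negative weights $(w_i)_{i\ge1}$ with $w_1>0$, and let $W_n=w_1+\dots+w_n$. The multigraph $\ttG_n$ has vertex set $\{1,\dots,n\}$. Each vertex $x\ge2$ owns $m$ numbered \emph{stubs}. Independently of all the others, each stub of $x$ picks a vertex $y<x$ with probability
\[
p(x,y)=w_y/W_{x-1},
\]
and becomes an edge between $x$ and $y$. Distances ignore the orientation of edges. We call $y$ \emph{older} than $x$ if $y<x$.

\paragraph{Assumptions}
We suppose that, for some $\gamma\in[\frac12,1]$, $\lambda>0$ and $\alpha\in(0,1)$,
\begin{equation}\tag{$\mathcal H_1$}\label{H1}
W_n=\lambda n^\gamma+O(n^{\gamma-\alpha}),
\end{equation}
and that the normalized weights $\xi_i=w_i/(\lambda\gamma i^{\gamma-1})$ satisfy, for some $\sigma\geq 1$,
\begin{equation}\tag{$\mathcal H_2$}\label{H2}
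\sum_{i\le n}\xi_i^2=\sigma n+O(n^{1-\alpha}),\qquad \sum_{i\le n}\xi_i^3=O(n).
\end{equation}
Let $\beta=\gamma-\frac12$ and $\tau=\sqrt{m(m-1)\sigma}$. The results involve the constants
\begin{equation}\label{eq:const}
\nu=\frac{\gamma(m+\tau)}{\beta}\quad(\text{if }\gamma>\tfrac12),
\qquad
\frac1\Lambda=2\int_0^\infty\frac{dx}{\tau+2mx+\tau x^2}\quad(\text{if }\gamma=\tfrac12),
\end{equation}
and the function $\li(x)=\int_2^x dt/\log t$.

\subsection{Main results}

\begin{theorem}\label{thm:1}
Assume \eqref{H1} and \eqref{H2} with $\gamma\in(\frac12,1]$. There is a constant $C$ such that, with probability tending to $1$,
\[
\Big|\diam(\ttG_n)-\Big(\log_\nu n+\frac12\log_\nu\log n+2\log_m\log n\Big)\Big|\le C.
\]
\end{theorem}

At $\gamma=\frac12$ the constant $\nu$ blows up and the expansion changes form.

\begin{theorem}\label{thm:2}
Assume \eqref{H1} and \eqref{H2} with $\gamma=\frac12$. There is a constant $C$ such that, with probability tending to $1$,
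\[
\Big|\diam(\ttG_n)-\Big(\frac{\li(\Lambda\log n)}{\Lambda}+2\log_m\log n-\log\log\log n\Big)\Big|\le C.
\]
\end{theorem}

\paragraph{The case of i.i.d.\ weights}
Positive i.i.d.\ weights with a finite third moment almost surely satisfy the assumptions with $\gamma=1$ and $\sigma=\E[w_1^2]/\E[w_1]^2$, by the Marcinkiewicz--Zygmund law of large numbers. In particular Theorem~\ref{thm:1} covers uniform attachment, with $\nu=2m+2\sqrt{m(m-1)}$.

\subsection{Application to preferential attachment graphs}

Fix $\delta\ge0$. The graph $\ttP_2$ has two vertices joined by $m$ edges. To obtain $\ttP_n$ from $\ttP_{n-1}$, add the vertex $n$ and attach its $m$ edges one after the other, each to a vertex $y<n$ picked with probability proportional to $\delta$ plus the current degree of $y$. This is the model of \cite{DGLZ,HZ}, and $\delta=0$ gives the Barab\'asi--Albert rule.

Let $\psi_j\sim\mathrm{Beta}(m+\delta,(2j-3)m+(j-1)\delta)$, $j\ge2$, be independent. The P\'olya urn representation of Berger, Borgs, Chayes and Saberi \cite{BBCS}, in the form of \cite[Theorem~5.10]{Hof}, says that $\ttP_n$ has the law of $\ttG_n$ for the random weights given by
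\begin{equation}\label{eq:polya}
W_1=1,\qquad W_n=\prod_{j=2}^n(1-\psi_j)^{-1}.
\end{equation}
Appendix~\ref{app:PA} shows that these weights almost surely satisfy the assumptions, with $\gamma=\frac{m+\delta}{2m+\delta}$ and $\sigma=\frac{m+\delta+1}{m+\delta}$. Conditioning on them and evaluating \eqref{eq:const} gives the following.

\begin{corollary}\label{cor}
Let $m\ge2$. If $\delta>0$ and $\nu=\frac2\delta\big(m(m+\delta)+\sqrt{m(m-1)(m+\delta)(m+\delta+1)}\big)$, then
\[
\Big(\diam(\ttP_n)-\log_\nu n-\frac12\log_\nu\log n-2\log_m\log n\Big)_{n\ge3}
\]
is tight. If $\delta=0$ and $\Lambda^{-1}=\log\frac{m+1}{m-1}$, then the following sequence is tight:
\[
\Big(\diam(\ttP_n)-\frac{\li(\Lambda\log n)}\Lambda-2\log_m\log n+\log\log\log n\Big)_{n\ge3}.
\]
\end{corollary}

\subsection{Related works and comments}

For $\delta>0$, Dommers, van der Hofstad and Hooghiemstra \cite{DHH} showed that distances are of order $\log n$. The constant $\nu$ was identified by Hazra, van der Hofstad and Ray \cite{HHR} in their study of percolation. Van der Hofstad and Zhu \cite{HZ} proved that typical distances are $(1+o(1))\log_\nu n$. Building on this, Du, Gong, Li and Zhu \cite{DGLZ} obtained the same estimate for the diameter, and predicted that it exceeds the typical distance by an amount of order $\log\log n$. For $\delta=0$, Bollob\'as and Riordan \cite{BR} proved that the diameter is $(1+o(1))\log n/\log\log n$, in a version of the model with loops. See \cite{DMM} for typical distances in related critical models. We know of no earlier second-order result on the diameter in either regime.

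For $\delta<0$, the first order is due to Caravenna, Garavaglia and van der Hofstad \cite{CGH}, who ask about the fluctuations of the diameter. Results as precise as ours are classical for random regular graphs \cite{BV} and Erd\H os--R\'enyi graphs \cite{RW}. Weighted recursive graphs have been studied for their degrees in \cite{LO}, and the tree case is treated in \cite{Sen,PS}.

Several ideas below are borrowed. Counting paths conditionally on the weights, and reading the transfer operator probabilistically, follows \cite{HZ}. Eigenvalue problems for such operators also arise in percolation \cite{Rio,HHR}. Barriers are used as for branching random walks and in \cite{PS}. The term $2\log_m\log n$ comes from the minimally connected vertices of \cite{CGH}, and the control of collisions in Lemma~\ref{lem:explore} refines an argument of \cite{DGLZ}.

We do not identify the bounded term. Nor do we treat $\delta<0$ or the variants with loops.

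\subsection{Overview of the paper}

The slowest vertices need $\log_m\log n$ steps to see about $\log n$ other vertices. The diameter is twice this delay, plus the number of steps needed to join two sets of size $\log n$ with a polynomially small probability of failure.

Section~\ref{sec:paths} counts paths. Along a path, the quantity $\log(n/x)$ behaves like a random walk that has to stay non-negative. When $\gamma>\frac12$, this makes the expected number of paths of length $k$ between two recent vertices of order $\nu^kk^{-3/2}/n$. For our two sets it must reach $1/\log n$ per pair, whence the coefficient $\frac12=\frac32-1$. When $\gamma=\frac12$, an exploration of size $e^{S/2}$ reaches the vertices $x\ge ne^{-S}$, and it grows by a factor $\Lambda S$ at the next step. The difficulty is to keep a bounded multiplicative error while $S$ goes from $1$ to $\log n$. This is achieved with an explicit corrector in Lemma~\ref{lem:crit}.

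Section~\ref{sec:upper} proves the upper bounds of both theorems by Suen's inequality. Section~\ref{sec:lower} proves the lower bounds: the local lemma shows that a given pair is far apart with probability at least $n^{-\eta}$, for $\eta$ as small as we wish, and a variance bound produces such a pair with high probability. Appendix~\ref{app:RW} contains the estimates on the limiting walk and on the barriers.

The letters $C,c$ stand for positive constants that do not depend on $n$ and may vary between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$, and $n$ is always taken large enough.

\section{Paths and many-to-one estimates}\label{sec:paths}

\subsection{Some terminology}

We may assume $\alpha\le\frac13$. Set
\[
s_x=\log(n/x),\qquad \bar\xi_x=1+\xi_x,\qquad M_x=\bar\xi_x\,e^{s_x/2}(1+\beta s_x).
\]
Summation by parts turns \eqref{H1} into $\sum_{i\le n}\xi_i=n+O(n^{1-\alpha})$. With $\sigma_0=\sigma_1=1$ and $\sigma_2=\sigma$, we get, for $j\in\{0,1,2\}$ and $1\le x\le y$,
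\begin{equation}\label{eq:sums}
\sum_{x\le z\le y}\frac{\xi_z^j}{z}=\sigma_j\log\frac yx+O(x^{-\alpha}),\qquad
\sum_{x\le z\le3x}\frac{\bar\xi_z^3}{z}\le C,\qquad \bar\xi_z\le Cz^{1/3}.
\end{equation}
Moreover, for $y<x$,
\begin{equation}\label{eq:edge}
p(x,y)=(1+O(x^{-\alpha}))\,\frac{\gamma\xi_y}{\sqrt{xy}}\,e^{-\beta(s_y-s_x)}\le\frac C{\sqrt x}.
\end{equation}

\paragraph{Sets of vertices}
Let $x_*=\sqrt n$ if $\gamma>\frac12$, and $x_*=(\log n)^{100/\alpha}$ if $\gamma=\frac12$. A vertex $z\ge x_*$ is \emph{regular}. It satisfies
\begin{equation}\label{eq:reg}
\bar\xi_z^2/z\le M_z^2/n\le Cx_*^{-1/3}(\log n)^2.
\end{equation}
Let $\cY=\{x\in(n/2,n]:\xi_x\le4\}$. Then $|\cY|\ge n/3$, and $M_x\le C$ on $\cY$. Put $\varepsilon_n=(\log n)^{-90}$. A set $F$ is \emph{light} if the sum of $\bar\xi_z^2/z$ over its regular vertices is $O(\varepsilon_n)$. Sets of at most $(\log n)^2$ vertices are light, and so are subsets of $\cY$ of size at most $\sqrt n$.

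\paragraph{Paths}
A \emph{path} of length $\ell\geq1$ is a sequence of distinct vertices $x_0,\dots,x_\ell$, together with a stub of the younger of $x_{i-1},x_i$ for each $i$, these stubs being distinct. It is \emph{open} if each of these stubs picks the other end of its step, and \emph{regular} if all its vertices are regular. Its \emph{weight} $p(\pi)$ is the probability that it is open. Let $G_\ell(x,y)$ be the total weight of the paths of length $\ell$ from $x$ to $y$. We often bound the weight of a family of paths by cutting them at a vertex and multiplying the weights of the two halves.

\subsection{Many-to-one}

The $i$-th step of a path has direction $d_i=+$ if $s_{x_i}>s_{x_{i-1}}$, and $d_i=-$ otherwise. Consider an interior vertex $z$, entered in direction $d$ and left in direction $d'$. Through \eqref{eq:edge} and the choice of its stubs, it contributes a factor $m\xi_z/z$ if $d=d'$, a factor $\xi_z^2/z$ if $(d,d')=(+,-)$, and a factor $m(m-1)/z$ if $(d,d')=(-,+)$. The two kinds of turn alternate. So we may multiply their factors by $\tau/\sigma$ and $\sigma/\tau$, at a bounded total cost. Define
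\[
P_z(d,d)=m\xi_z,\qquad P_z(+,-)=\tau\xi_z^2/\sigma,\qquad P_z(-,+)=\tau .
\]
The paths with vertex sequence $(x_0,\dots,x_\ell)$ then have total weight comparable to
\begin{equation}\label{eq:weight}
\frac{\phi_0\phi_\ell}{\sqrt{x_0x_\ell}}\ \prod_{i=1}^\ell\gamma e^{-\beta|s_{x_i}-s_{x_{i-1}}|}\ \prod_{i=1}^{\ell-1}\frac{P_{x_i}(d_i,d_{i+1})}{x_i},
\end{equation}
up to an error factor $1+O(x^{-\alpha})$ for each edge with younger end $x$. Here $\phi_i=1$ if the endpoint $x_i$ is the younger end of its edge, and $\phi_i=\xi_{x_i}$ otherwise. The same holds if the stub used at an endpoint is prescribed. The error factors can be ignored when $\ell=O(\log n)$ and the interior vertices are regular. From \eqref{eq:sums} we obtain the crude bounds
\begin{equation}\label{eq:crude}
G_\ell(x,y)\le(C\log n)^\ell\,\frac{M_xM_y}n,\qquad \sum_{y\le n}M_y\le Cn .
\end{equation}

For a function $f$ on $[0,S]\times\{+,-\}$ and a set $F$ of vertices, let
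\begin{align*}
\sK^F_Sf(s,d)&=\gamma\sum_{z\notin F,\ s_z\le S}\ind{d(s_z-s)>0}\,e^{-\beta|s_z-s|}\sum_{d'}\frac{P_z(d,d')}{z}f(s_z,d'),\\
\sK_Sf(s,d)&=\gamma\int_0^S\ind{d(t-s)>0}\,e^{-\beta|t-s|}\big(mf(t,d)+\tau f(t,-d)\big)\,dt .
\end{align*}
Summing \eqref{eq:weight} over $x_{\ell-1}$, then over $x_{\ell-2}$, and so on, amounts to iterating operators $\sK^F_S$. If $S\le\log(n/x_*)$ and $F$ is light, then \eqref{eq:sums} and an integration by parts give
\begin{equation}\label{eq:disc}
\|\sK_S^Ff-\sK_Sf\|_\infty\le C\varepsilon_n\big(\|f\|_\infty+\mathrm{TV}(f)\big),
\end{equation}
where $\mathrm{TV}$ is the total variation in the first variable. This bound is uniform in $F$. In the sum over $x_i$ we may therefore include $x_0,\dots,x_{i-1},x_\ell$ in $F$, which takes care of self-avoidance.

\subsection{The case $\gamma>1/2$}

\begin{lemma}\label{lem:tilt}
There is $C_0$ such that, for every small enough $\theta>0$, all $\ell\geq1$ and all $x\ne y$,
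\[
G_\ell(x,y)\le C_\theta\,\frac{\bar\xi_x\bar\xi_y}{\sqrt{xy}}\ \nu^\ell\,e^{C_0\theta^2\ell-\theta|s_x-s_y|}.
\]
\end{lemma}

\begin{proof}
Let $t=\pm\theta$ have the sign of $s_y-s_x$. Multiply the $i$-th edge factor in \eqref{eq:weight} by $e^{t(s_{x_i}-s_{x_{i-1}})}$, which multiplies the product by $e^{\theta|s_x-s_y|}$. Consider the matrix
\[
A_t(d,d)=\frac{\gamma m}{\beta-dt},\qquad A_t(d,-d)=\frac{\gamma\tau}{\beta-dt}.
\]
Its trace and determinant are even in $t$, and its Perron root is $\nu$ at $t=0$. That root is thus at most $\nu e^{Ct^2}$.

Give an extra factor $\zeta\in(0,1)$ to each interior vertex $z\le z_0$. Since the vertices of a path are distinct, this costs at most a factor $\zeta^{z_0}$. For the same reason, the error factors of the edges multiply to at most $C_{z_0}e^{\theta^2\ell}$ if $z_0$ is large. Take $z_0$ large and then $\zeta$ small. By \eqref{eq:sums}, whatever the previous vertex, the sum over $z$ of the modified edge and vertex factors for the directions $(d,d')$ is at most $e^{\theta^2}A_t(d,d')$. It remains to bound the last edge factor by $\gamma$ and to sum over $x_{\ell-1},\dots,x_1$.
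\end{proof}

\begin{lemma}\label{lem:sharp}
Let $\ell\le2\log_\nu n$.
\begin{enumerate}
\item The regular paths of length $\ell$ from $x$ to $y$ have total weight at most $CM_xM_y\,\nu^\ell\ell^{-3/2}/n$.
\item Let $\ell\ge\frac12\log_\nu n$, let $a\ne b$ be in $\cY$ and let $F$ be light. The regular paths of length $\ell$ from $a$ to $b$ that use the second stubs of $a$ and $b$, and have no interior vertex in $F$, have total weight at least $c\,\nu^\ell\ell^{-3/2}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\sK_\infty/\nu$ is sub-Markovian. It describes a walk with exponential steps of rate $\beta$, which keeps its direction with probability $\rho=m/(m+\tau)$ and is killed below $0$. Define
\begin{equation}\label{eq:q}
q_1(s,d;t,d')=\beta e^{-\beta|t-s|}\ind{d(t-s)>0,\ d'=-d},\qquad q_{j+1}=\nu^{-1}\sK_\infty q_j,
\end{equation}
with the operator acting on $(s,d)$. Define $q^S_j$ likewise from $\sK_S$, with $S=\frac12\log n$.

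The functions $q_j^S$ are bounded by $\beta$, and are $\beta^2$-Lipschitz in $s$ for $j\ge2$. So they have total variation $O(\log n)$. Also $\sK_S^F1\le\nu(1+O(\varepsilon_n))$. By \eqref{eq:disc} and induction, the regular paths from $x$ to $y$ that avoid $F$, with first direction $d$ and last direction $-d'$, have total weight comparable to
\[
\frac{\phi_0\phi_\ell}{\sqrt{xy}}\,\nu^\ell\Big(q^S_\ell(s_x,d;s_y,d')+O(\varepsilon_n\log^2n)\Big).
\]
Part (i) follows from $q^S_\ell\le q_\ell$ and Lemma~\ref{lem:q}.

For (ii), take $d=d'=+$. The difference $q_\ell-q^S_\ell$ is at most $\beta$ times the probability that the walk exceeds $S$ within $\ell$ steps. By the bound on the Perron root of $A_\theta$, this is at most $C\ell e^{C\theta^2\ell-\theta S}$, which is at most $n^{-c}$ for small $\theta$. We conclude with the lower bound of Lemma~\ref{lem:q}.
\end{proof}

\subsection{The case $\gamma=1/2$}

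Let $c_0>0$ be a small constant, fixed in the next proof. A sequence $1\le S_1\le\dots\le S_\ell\le\log(n/x_*)$, with $\ell\le\log n$, is \emph{admissible} if the numbers $\zeta_l=1-S_l/S_{l+1}$ are non-increasing and $\sum_l\zeta_l^2\le c_0$.

\begin{lemma}\label{lem:crit}
Let $(S_l)_{l\le\ell}$ be admissible and $\Pi=\prod_{l=1}^\ell\Lambda S_l$. Consider the paths $(x,x_1,\dots,x_\ell,y)$ such that $s_{x_l}\le S_l$ for all $l$.
\begin{enumerate}
\item For any $x\neq y$, their total weight is at most $CM_xM_y\Pi/n$.
\item Let $x\in\cY$, $s_y>S_\ell$, and let $F$ be light. Those that use the second stub of $x$ and have no interior vertex in $F$ have total weight at least $c\,\xi_y\Pi/\sqrt{ny}$.
\end{enumerate}
The constants do not depend on the admissible sequence.
\end{lemma}

\begin{proof}
View functions as vectors $(f_+,f_-)$ in the variable $u=s/S\in[0,1]$. Then $\hat f=\sK_Sf/(\Lambda S)$ is characterized by
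\begin{equation}\label{eq:ode}
\frac{d\hat f}{du}=\sA f,\qquad \hat f_+(1)=\hat f_-(0)=0,\qquad\text{where }\ \sA=\frac1{2\Lambda}\begin{pmatrix}-m&-\tau\\ \tau&m\end{pmatrix}.
\end{equation}
Note that $\sA^2=\omega\,\mathrm{Id}$ with $\omega=(m^2-\tau^2)/(4\Lambda^2)$.

Let $h$ solve $h'=\sA h$ with $h(0)=(1,0)$. The ratio $\varrho=h_-/h_+$ satisfies $2\Lambda\varrho'=\tau+2m\varrho+\tau\varrho^2$. By \eqref{eq:const}, it blows up exactly at $u=1$. Hence $h_+(1)=0$, and $h_+(u)\asymp1-u$, $h_-(u)\asymp u$.

Set $\zeta_\ell=\zeta_{\ell+1}=0$ and introduce the test functions
\[
\Phi_l(s)=\Big(1-\frac\omega2\zeta_lu^2\Big)h(u),\qquad u=s/S_l\in[0,1].
\]
For small $c_0$ we have $\Phi_l\asymp h$. Let $e_l=\zeta_l^2+\zeta_l-\zeta_{l+1}+\varepsilon_n$. For $l<\ell$ and $s\le S_l$, we have $s/S_{l+1}=(1-\zeta_l)u$, so
\[
\Phi_{l+1}(s)=\Big(1-\frac\omega2\zeta_lu^2\Big)h(u)-\zeta_l\,u\,h'(u)+O(e_l).
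\]
Apply $\sA$, and use $\sA h=h'$ and $\sA h'=\omega h$:
\[
\sA\Phi_{l+1}=\Big(1-\frac\omega2\zeta_lu^2\Big)h'-\omega\zeta_l\,u\,h+O(e_l)=\frac{d\Phi_l}{du}+O(e_l).
\]
Thus the terms of first order in $\zeta_l$ match exactly. The function $\Phi_l$ also satisfies the boundary conditions of \eqref{eq:ode}. Writing $\hat\sK_l=\sK^F_{S_l}/(\Lambda S_l)$ and using \eqref{eq:disc}, we get
\[
\hat\sK_l\Phi_{l+1}=\Phi_l+O(e_l),\qquad 0\le\hat\sK_l1\le C\Phi_l+O(\varepsilon_n).
\]
Let $\eta_l=C'e_l$ with $C'$ large, and then take $c_0$ small. It follows that
\[
\hat\sK_l(\Phi_{l+1}+\eta_{l+1})\le(1+C\eta_{l+1})(\Phi_l+\eta_l),\qquad
\hat\sK_l(\Phi_{l+1}-\eta_{l+1})\ge(1-C\eta_{l+1})(\Phi_l-\eta_l).
\]
Moreover $\sum_l\eta_l\le C\sqrt{c_0}+o(1)$.

We now sum \eqref{eq:weight} backwards from $x_\ell$. For (i), the last step is bounded using the constant function $1$, and $\hat\sK_\ell1\le C(\Phi_\ell+\eta_\ell)$. Iterating the first inequality proves (i). The case $s_x>S_1$ is included, since $\sK_S^Ff(s,\cdot)$ is constant for $s>S$.

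For (ii), the last step has direction $+$, and $\hat\sK_\ell\ind{d=+}\ge c(\Phi_\ell-\eta_\ell)$. We iterate the second inequality, and note that $\Phi_1(s_x,+)-\eta_1\ge c$ because $s_x/S_1\le\log2<1$.
\end{proof}

The barriers that we use are the sequences $S^+_l$ and $S^-_l$ that start from a large constant $S_0$ and satisfy
\begin{equation}\label{eq:barrier}
S^\pm_l-S^\pm_{l-1}=2\log(\Lambda S^\pm_l)\pm1/S^\pm_l .
\end{equation}
We write $\Pi_l^\pm=\prod_{i=1}^l\Lambda S^\pm_i$ and
\[
\cT(S)=\frac{\li(\Lambda S)}{2\Lambda}-\frac12\log\log S .
\]
Their properties are gathered in Lemma~\ref{lem:barrier}. In particular $\cT(S_l^\pm)=l+O(1)$.

\section{Upper bound for the diameter}\label{sec:upper}

From now on the two cases are treated together. Let
\[
(k_n,\bar\nu,\chi)=\begin{cases}
\big(\log_\nu n+\frac12\log_\nu\log n,\ \nu,\ \frac32\big)&\text{if }\gamma>\frac12,\\[2pt]
\big(2\cT(\log n),\ \Lambda\log n,\ 0\big)&\text{if }\gamma=\frac12 .
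\end{cases}
\]
Both theorems assert that $|\diam(\ttG_n)-k_n-2\log_m\log n|\le C$ with high probability.

\subsection{Introducing the barriers}

\begin{lemma}\label{lem:scheme}
Let $\log n\le L\le n^{1/5}$. There exist an integer $k\le k_n+C-\log_{\bar\nu}(L/\log n)$, sets $R_0=R_k=\cY$ and $R_1,\dots,R_{k-1}$ of regular vertices, and numbers $\nu_l=\nu_{k-l}\ge1$, with the following properties. Put
\[
\Pi_l=\nu_1\cdots\nu_l,\qquad\Gamma_l=\Pi_l(1+l)^{-\chi},\qquad g=\Pi_{k-1}k^{-\chi}/n .
\]
\begin{enumerate}
\item The sequence $(\Gamma_l)$ is non-decreasing, and $gL\ge1$.
\item For $0\le i<j\le k$, the paths $(x_i,\dots,x_j)$ with $x_l\in R_l$ for all $l$, and with given endpoints $x,y$, have total weight at most
\[
C\,\frac{M_xM_y}n\,\frac{\Pi_{j-1}}{\Pi_i}\,(j-i)^{-\chi}\ \le\ Cg\,\frac{M_x}{\Gamma_i}\,\frac{M_y}{\Gamma_{k-j}} .
\]
\item There is a constant $C_1$ such that the following holds for $a\ne b$ in $\cY$ and any light set $F\supset\{a,b\}$. The paths $\pi=(a,x_1,\dots,x_{k-1},b)$ that use the second stubs of $a$ and $b$, and satisfy $x_l\in R_l\setminus F$ for $0<l<k$ and
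\[
\Xi(\pi):=\sum_{0<l<k}M_{x_l}/\Gamma_{l\wedge(k-l)}\le C_1,
\]
have total weight at least $cg$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second inequality in (ii) follows from the symmetry of $(\nu_l)$ and from $k/(j-i)\le(1+i)(1+k-j)$. For (iii), we prove the lower bound without the condition on $\Xi$. We also prove that, for some $\theta\in(0,1]$,
\begin{equation}\label{eq:Xi}
\sum_\pi p(\pi)\,\Xi(\pi)^\theta\le Cg,
\end{equation}
where the sum runs over the paths from $a$ to $b$ with $x_l\in R_l$. Markov's inequality then gives (iii).

\emph{Case $\gamma>\frac12$.} Let $R_l$ be the set of all regular vertices, let $\nu_l=\nu$, and take $k$ minimal with $gL\ge1$. This gives the bound on $k$, and (i) holds since $\nu\ge4$. Lemma~\ref{lem:sharp} gives (ii) and the lower bound.

For $l\le k/2$, apply Lemma~\ref{lem:tilt} to the first $l$ steps and Lemma~\ref{lem:sharp}(i) to the others. By \eqref{eq:sums},
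\[
\sum_\pi p(\pi)M_{x_l}^\theta\le Cg\,e^{C_0\theta^2l}\sum_z\frac{\bar\xi_z^2}z(1+s_z)M_z^\theta e^{-\theta s_z}\le Cg\,e^{C_0\theta^2l}.
\]
For small $\theta$ the series $\sum_le^{C_0\theta^2l}\Gamma_l^{-\theta}$ converges. The indices $l>k/2$ are symmetric, so \eqref{eq:Xi} holds.

\emph{Case $\gamma=\frac12$.} Let $S_*=\log(n/x_*)-1$ and $S_l=S_l^-\wedge S_*$. Let $\ell$ be minimal such that $L\prod_{l\le\ell}(\Lambda S_l)^2\ge n$, and set $k=2\ell+2$. For $1\le l\le\ell$ put
\[
R_l=R_{k-l}=\{z:s_z\le S_l\},\qquad\nu_l=\Lambda S_l .
\]
In the middle put $R_{\ell+1}=\{z:S_\ell<s_z\le S_\ell+1\}$ and $\nu_{\ell+1}=1$. Then (i) holds.

Let $l_0$ be the last index with $S^-_{l_0}\le S_*$. Then $S^-_{l_0}=\log n-O(\log\log n)$. By Lemma~\ref{lem:barrier}, $l_0=\cT(\log n)+O(1)$ and $\Pi^-_{l_0}\ge\sqrt n(\log n)^{-C}$. Each later factor $\Lambda S_l$ is of order $\log n$, and no factor exceeds $\bar\nu$. Hence $\ell\le l_0+C-\frac12\log_{\bar\nu}L$, which gives the bound on $k$.

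The sequence $(S_l)_{l\le\ell}$ is admissible by Lemma~\ref{lem:barrier}. We obtain (ii) from Lemma~\ref{lem:crit}(i), cutting at the middle vertex if necessary and using $\sum_{z\in R_{\ell+1}}M_z^2/n\le C$. For the lower bound, fix $z\in R_{\ell+1}\setminus F$. Apply Lemma~\ref{lem:crit}(ii) to the half from $a$ to $z$, and then to the half from $b$ to $z$, adding the first half to $F$. The total is at least $cg\sum_z\xi_z^2/z\ge cg$.

Finally, for $l\le\ell+1$, (ii) and \eqref{eq:sums} give
\[
\sum_\pi p(\pi)M_{x_l}\le\frac{Cg}{\nu_l}\sum_{z\in R_l}\frac{\bar\xi_z^3}{z}e^{s_z/2}\le\frac{Cg}{\nu_l}\,e^{S_{l\wedge\ell}/2}.
\]
By Lemma~\ref{lem:barrier}(ii), the terms $e^{S_{l\wedge\ell}/2}/(\nu_l\Pi_l)$ with $l\le l_0\wedge\ell$ have a bounded sum. There are $O(1)$ other terms, and each is bounded because $\Pi_l\ge ce^{S_{l\wedge\ell}/2}$. This proves \eqref{eq:Xi} with $\theta=1$.
\end{proof}

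\subsection{Connecting two sets}

We use Suen's inequality, in the following consequence of \cite[Theorem~3]{Jan}. Let $(E_\pi)$ be finitely many events in a product space, each determined by a given set of coordinates. Write $\pi'\sim\pi$ if $\pi'\ne\pi$ and the two sets intersect, and let $\mu=\sum_\pi\P(E_\pi)$. If, for every $\pi$,
\begin{equation}\label{eq:suen}
\sum_{\pi'\sim\pi}\P(E_{\pi'})\le\Delta\qquad\text{and}\qquad\sum_{\pi'\sim\pi}\P(E_{\pi'}\mid E_\pi)\le\Delta,
\end{equation}
then the probability that no $E_\pi$ occurs is at most $\exp(-\mu/(6+6\Delta))$.

\begin{lemma}\label{lem:connect}
Let $L$ and $k$ be as in Lemma~\ref{lem:scheme}. Let $A,B\subset\cY$ be disjoint, with $|B|\le|A|=L$ and $|B|\le(\log n)^2$, and let $F\supset A\cup B$ be light. Let $\mathbf P$ be a law under which the stubs are independent. Suppose that every stub of a regular vertex $x\notin F$, and the second stub of every $x\in A\cup B$, picks each $y\notin F$ with probability $(1+O(n^{-1/4}))\,p(x,y)$. Then
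\[
\mathbf P(\dist(A,B)>k)\le e^{-c|B|}.
\]
\end{lemma}

\begin{proof}
Consider the paths of Lemma~\ref{lem:scheme}(iii), for all $a\in A$ and $b\in B$, and let $E_\pi$ be the event that $\pi$ is open. For these paths and their pieces, probabilities under $\mathbf P$ agree with weights up to a factor $1+o(1)$. So $\mu\ge cgL|B|$. Since $gL\ge1$, it suffices to prove \eqref{eq:suen} with $\Delta=CgL$.

Fix $\pi=(x_0,\dots,x_k)$. Let $\epsilon=Ck^5\max_zM_z^2/n$, the maximum being over regular vertices. By \eqref{eq:reg}, $\epsilon\le(\log n)^{-50}$.

If $\pi'\sim\pi$, the two paths have a common vertex. By Lemma~\ref{lem:scheme}(ii), the paths through $x_0$ or $x_k$ have total weight at most $CgL$. Those through a given interior vertex $z$, at a given position, have total weight at most $Ck^\chi gL|B|M_z^2/n$. The first sum in \eqref{eq:suen} is therefore at most $CgL+\epsilon gL|B|\le CgL$.

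Only paths $\pi'$ that share an edge with $\pi$ contribute to the second sum. Each contributes at most the weight of its edges outside $\pi$. Interior vertices avoid $A\cup B$. So $\pi'$ follows the first $i\ge0$ edges of $\pi$ and its last $k-j\ge0$ edges, and in between it consists of $h+1$ detours, made of edges outside $\pi$, separated by $h\ge0$ pieces of $\pi$. The case $(i,j,h)=(0,k,0)$ is excluded.

Each piece is specified by its two endpoints on $\pi$ and its position in $\pi'$, which leaves at most $k^3$ choices. Apply the first bound of Lemma~\ref{lem:scheme}(ii) to each detour, and use $\nu_l\ge1$. If the first detour starts at $x$ and the last one ends at $y$, the total weight is at most
\[
Cg\,\frac{M_x}{\Gamma_i}\,\frac{M_y}{\Gamma_{k-j}}\,\epsilon^h .
\]
If $i=0$, we sum over $x\in A$, which gives a factor $CL$. If $i\ge1$, then $x=x_i$, and $\sum_{i\ge1}M_{x_i}/\Gamma_i\le\Xi(\pi)\le C_1$. The other end is treated in the same way. The second sum in \eqref{eq:suen} is thus at most $Cg(1+L+|B|+\epsilon L|B|)\le CgL$.
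\end{proof}

\subsection{Growth of the neighbourhoods}

Call a vertex $y$ \emph{useful} if $y\le n/2$ and $\xi_y\ge\frac12$. It then has weight $w_y\ge cn^{\gamma-1}$. By \eqref{H1}, a stub of any large enough vertex $x$ picks a useful vertex with probability at least $c$, since the vertices $y\le x/2$ with $\xi_y<\frac12$ have total weight at most $(\frac12+o(1))W_{\lfloor x/2\rfloor}$.

\begin{lemma}\label{lem:explore}
Given $\epsilon\in(0,1)$ and $K'>0$, there is a constant $C$ such that the following holds with $r=\lceil\log_m\log n\rceil+C$. Starting from any vertex and following stubs for at most $r$ generations, we meet, with probability at least $1-n^{-3}$, either a vertex $x\le n^\epsilon$ or at least $K'\log n$ useful vertices.
\end{lemma}

\begin{proof}
Explore breadth first, and stop after any generation that contains a vertex $x\le n^\epsilon$. A \emph{collision} is a stub that picks a vertex already found. We reveal $O(\log n)$ stubs, and by \eqref{eq:edge} each is a collision with conditional probability $O(n^{-\epsilon/2}\log n)$. So, with probability at least $1-n^{-4}$, there are fewer than $J=\lceil10/\epsilon\rceil$ collisions.

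Let $N_i$ be the number of new vertices in generation $i$, and $c_i$ the number of collisions among their stubs. Until we stop we have $N_i\ge1$, because the stubs of the oldest vertex found so far pick new vertices. Hence
\[
N_{i+1}\geq\max(1,mN_i-c_i)\ge\frac{mN_i}{1+c_i}\ge2^{-c_i}mN_i .
\]
If we have not stopped, generation $r-1$ thus has at least $2^{-J}m^r$ stubs. They pick useful vertices independently, each with probability at least $c$, and fewer than $J$ of them are collisions. Chernoff's bound concludes when $C$ is large.
\end{proof}

The next lemma is needed only when $\gamma=1$, in which case old vertices have few recent neighbours.

\begin{lemma}\label{lem:one}
Let $\gamma=1$. There is $\kappa\in(0,\frac1{10}]$ such that, with high probability, the graph induced on the non-regular vertices contains a set $I^*$ of $\lceil n^{2\kappa}\rceil$ useful vertices within distance $\frac\kappa2\log_\nu n$ of the vertex $1$.
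\end{lemma}

\begin{proof}
By \eqref{H2} and the Cauchy--Schwarz inequality, for large $x\le\sqrt n$ the interval $(x,2x]$ contains at least $cx$ useful vertices. Let $z_i=2^{qi}\lceil\sqrt{\log n}\rceil$. Let $D_0$ be the set of useful vertices in $[1,z_0]$, and $D_{i+1}$ the set of useful vertices in $(z_i,z_{i+1}]$ whose first stub picks a vertex of $D_i$.

Given $D_i$, the size $|D_{i+1}|$ is a sum of independent Bernoulli variables with mean at least $cq|D_i|$. Fix $q$ such that $cq\ge2\nu^6$. Then $|D_{i+1}|\ge\nu^6|D_i|$ except with probability $e^{-c|D_i|}$. Since $|D_0|\to\infty$, with high probability this holds up to $i=\lceil\frac\kappa3\log_\nu n\rceil$. For small $\kappa$ we have $z_i<\sqrt n$. The vertices of $D_i$ are within distance $i+z_0$ of the vertex $1$.
\end{proof}

\subsection{Proof of the upper bound for the diameter}

We first fix $\kappa$, $\epsilon$ and an event $\mathcal E$ whose probability tends to $1$.

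If $\gamma<1$, let $\kappa=\epsilon=(1-\gamma)/5$. Let $\mathcal E$ be the event that the first stub of each $x\in[2,n^\epsilon]$ picks a vertex of weight at least $n^{-3\epsilon}$. A union bound gives $\P(\mathcal E^c)\le n^{-\epsilon}/w_1$.

If $\gamma=1$, take $\kappa$ from Lemma~\ref{lem:one}. The first stubs form a weighted recursive tree. By \cite[Theorem~1.2]{PS}, under \eqref{H1} its restriction to $[1,n^\epsilon]$ has height at most $C\epsilon\log n$ with high probability. Choose $\epsilon\le\frac1{10}$ so that this is at most $\frac\kappa4\log_\nu n$. Let $\mathcal E$ be the event that this bound holds and that $I^*$ exists.

Fix $K$ such that $e^{-cK\log n}\le n^{-3}$ in Lemma~\ref{lem:connect}. Then fix $K'$ large, and take $r$ from Lemma~\ref{lem:explore}. It suffices to show that, for all $u\ne v$,
\begin{equation}\label{eq:goal}
\P\big(\mathcal E\cap\{\dist(u,v)>k_n+2r+C\}\big)\le Cn^{-3}.
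\end{equation}

If $\gamma=1$, start by revealing the stubs of all non-regular vertices. In all cases, run the explorations of Lemma~\ref{lem:explore} from $u$ and $v$. Both succeed, except with probability $2n^{-3}$. Call $u$ \emph{early} if its exploration meets a vertex $x\le n^\epsilon$, and define a set $I_u$ as follows.
\begin{itemize}
\item If $u$ is not early, $I_u$ consists of the useful vertices found.
\item If $u$ is early and $\gamma<1$, reveal the first stub of $x$, and let $I_u$ consist of the vertex it picks. If $x=1$, take $I_u=\{1\}$.
\item If $u$ is early and $\gamma=1$, let $I_u=I^*$.
\end{itemize}
Define $I_v$ in the same way. We may discard the outcomes that contradict $\mathcal E$. Then the total weight of $I_u$, multiplied by $n^{1-\gamma}$, is at least $cK'\log n$ in the first case and at least $cn^{2\kappa}$ in the others.

If $\gamma=1$ and both vertices are early, then $\dist(u,v)\le2r+\frac\kappa2\log_\nu n$ and we are done. Otherwise we may assume, by symmetry, that $v$ is early only if $u$ is. Let $L=\lceil n^\kappa\rceil$ if $u$ is early, and $L=\lceil K\log n\rceil$ if not.

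Split the vertices of $\cY$ not met so far into two halves. In the first half, test one vertex after another to see whether its first stub picks a vertex of $I_u$, until a set $A$ of $L$ such vertices is found. In the second half, find in the same way a set $B$ of $\lceil K\log n\rceil$ vertices attached to $I_v$. If $K'$ is large, Chernoff's bound shows that both searches succeed, except with probability $2n^{-3}$.

Condition on all this information, and let $F$ consist of the vertices met by the two explorations together with $I_u\cup I_v\cup A\cup B$. This set is light, and the stubs are still independent. A stub that was tested without success is conditioned to avoid $I_u$ or $I_v$, a set that it would pick with probability $O(n^{2\kappa-1/2})=O(n^{-1/4})$ by \eqref{eq:edge}. So Lemma~\ref{lem:connect} applies, and $\dist(A,B)\le k$ except with probability $n^{-3}$.

If $u$ is not early, this yields $\dist(u,v)\le2(r+1)+k_n+C$. If $u$ is early, it yields
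\[
\dist(u,v)\le2(r+2)+\ind{\gamma=1}\tfrac{3\kappa}4\log_\nu n+k_n+C-\log_{\bar\nu}(n^\kappa/\log n)\le k_n .
\]
This proves \eqref{eq:goal}, and hence the upper bounds in Theorems~\ref{thm:1} and~\ref{thm:2}.\qed

\section{Lower bound for the diameter}\label{sec:lower}

\subsection{Strategy}

Fix a small $\eta>0$, and let $r=\lfloor\log_m(\eta\log n)\rfloor$ and $N=m^r\le\eta\log n$. Choose $J=\lfloor n^{1/6}\rfloor$ disjoint pairs $(u_j,v_j)$ of vertices of $\cY$.

\begin{lemma}\label{lem:moments}
For small enough $\eta$, there are an integer $k=k_n+O(1)$ and events $\cF_1,\dots,\cF_J$ such that, uniformly in $j$, and with $D=k+2r$:
\begin{enumerate}
\item $\P(\cF_j)\ge n^{-C\eta}$, where $C$ does not depend on $\eta$;
\item $\P(\dist(u_j,v_j)\le D\mid\cF_j)=o(1)$;
\item the number $X$ of events $\cF_j$ that occur satisfies $\Var X\le n^{1/6+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:1} and~\ref{thm:2}]
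Take $\eta$ so small that $C\eta<1/20$. By (i), (iii) and Chebyshev's inequality, $X\ge\E[X]/2$ with high probability. By (ii) and Markov's inequality, with high probability fewer than $\E[X]/2$ indices $j$ are such that $\cF_j$ occurs and $\dist(u_j,v_j)\le D$. Hence some pair is at distance greater than $D=k_n+2\log_m\log n-O(1)$.
\end{proof}

\subsection{Preliminaries}

We use the Lov\'asz local lemma, together with the bound on conditional probabilities that comes from its proof; see \cite{HSS}. Let $(E_i)$ be finitely many events in a product space, each determined by a given set of coordinates. Write $i\sim E$ if $E_i$ and $E$ have a coordinate in common. Suppose that $\sum_{i\sim E_j}\P(E_i)\le\frac18$ for all $j$, the term $i=j$ being included. The local lemma with parameters $2\P(E_i)$ gives
\begin{equation}\label{eq:lll}
\P\Big(\bigcap_iE_i^c\Big)\ge\exp\Big(-4\sum_i\P(E_i)\Big),\qquad
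\P\Big(E\ \Big|\ \bigcap_iE_i^c\Big)\le2\P(E).
\end{equation}
The second bound holds for every event $E$ with $\sum_{i\sim E}\P(E_i)\le\frac18$.

\paragraph{Traps}
Fix a pair $(u,v)=(u_j,v_j)$, and follow stubs from $u$ and $v$ for $r$ generations. We say that \emph{the traps are formed} if all the vertices met are distinct, and if every stub of a vertex $x$ of generation $i<r$ picks a vertex $y$ such that
\[
\xi_y\le4\sigma\qquad\text{and}\qquad s_y\le s_x+(r-i)^{-2}.
\]
All the vertices met then have $s\le3$ and $M\le C$.

The admissible labels $y$ lie in an interval of length of order $n(r-i)^{-2}\gg n^{1-\alpha}$. By \eqref{H2}, the vertices with $\xi_y>4\sigma$ carry at most a fraction $\frac14+o(1)$ of the sum of the $\xi_y$ over this interval. So each stub succeeds with conditional probability at least $c(r-i)^{-2}$. The traps are therefore formed with probability at least
\begin{equation}\label{eq:trap}
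\prod_{i=0}^{r-1}\big(c(r-i)^{-2}\big)^{2m^{i+1}}\ge e^{-CN}.
\end{equation}
In that case, let $A$ and $B$ be the $r$-th generations issued from $u$ and $v$, and let $I$ be the union of the earlier generations. We have $|A|=|B|=N$ and $|I|\le2N$. Given the traps, the stubs of the vertices outside $I$ keep their original law. A path is \emph{free} if it starts in $A\cup B$, avoids $I$, and has no interior vertex in $A\cup B$.

\subsection{First moment}

We prove parts (i) and (ii) of Lemma~\ref{lem:moments}. Given the traps, we shall define two families of free paths, called \emph{bad} and \emph{residual}. The \emph{bad events} are of two kinds: a given bad path is open, or a given stub of a vertex outside $I$ picks a vertex of $I$. Let $\cF_j$ be the event that the traps are formed and no bad event occurs. The two families will consist of paths of length $O(\log n)$, and will have the following properties.
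\begin{enumerate}[label=(\alph*)]
\item Every free path from $A$ to $B$ of length at most $k$ contains a bad or a residual path.
\item The bad paths containing a given vertex of $A\cup B$ have total weight at most $1/20$.
\item The bad paths using a given stub of a vertex outside $A\cup B$ have total weight at most $n^{-1/7}$.
\item The residual paths have total weight $o(1)$.
\end{enumerate}

Let us first deduce (i) and (ii). A given stub picks a vertex of $I$ with probability at most $CN/n$. Together with (b), this shows that the bad events have total probability at most $CN$. A bad or residual path uses $O(\log n)$ stubs, at most two of which belong to $A\cup B$. By (b) and (c), the conditions for \eqref{eq:lll} hold. The first bound in \eqref{eq:lll} and \eqref{eq:trap} give (i).

On $\cF_j$, the only edges that touch $I$ are those of the traps. An open path of length at most $k+2r$ from $u$ to $v$ then contains a free path from $A$ to $B$ of length at most $k$, namely its portion between the first visit to $B$ and the last preceding visit to $A$. By (a), some residual path is open. The second bound in \eqref{eq:lll} and (d) give (ii).

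\paragraph{The case $\gamma>1/2$}
Let $k$ be the largest integer with $\nu^kk^{-3/2}\le n/\log n$, so that $k=k_n+O(1)$. A free path from $A$ to $B$ of length at most $k$ is bad if it is regular, and residual otherwise. Property (a) is clear.

By Lemma~\ref{lem:sharp}(i), the bad paths with a given endpoint have total weight at most $CN/\log n\le C\eta$. This is (b) when $\eta$ is small. Those through a given regular vertex $z\notin A\cup B$ have total weight at most $CN^2k^2\nu^kM_z^2/n^2\le n^{-1/6+o(1)}$, by \eqref{eq:reg}. This is (c). Finally, cut a residual path at a non-regular vertex and apply Lemma~\ref{lem:tilt} twice. The total weight is at most
\[
CN^2k^2\,\frac{\nu^k}n\,e^{C_0\theta^2k}\sum_{z<\sqrt n}\frac{\bar\xi_z^2}z\,e^{-2\theta s_z}\le n^{-\theta+C\theta^2+o(1)},
\]
which gives (d) for small $\theta$.

\paragraph{The case $\gamma=1/2$}
Let $l_1=\lceil\sqrt{\log n}\rceil$. We use the barrier $S^+$, raised after $l_1$ steps by skipping four of its terms:
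\[
S_l=S^+_l\quad\text{for }l\le l_1,\qquad S_l=S^+_{l+4}\quad\text{for }l>l_1 .
\]
Put $\Pi_l=\prod_{i\le l}\Lambda S_i$. Let $\ell$ be the largest index with $S_\ell\le\log(n/x_*)$, and let $k=2\ell$. By Lemma~\ref{lem:barrier}(iii), $k=k_n+O(1)$.

A free path $(x_0,\dots,x_l)$ with $l\le\ell$ is \emph{crossing} if $s_{x_i}\le S_i$ for $0<i<l$ and $s_{x_l}>S_l$. The bad paths are the crossing paths with $l\le l_1$. The residual paths are the crossing paths with $l>l_1$, and the free paths from $A$ to $B$ of length at most $k$ that do not begin with a crossing path at either end. Thus (a) holds.

The barrier is made of two admissible blocks. Cutting at $x_{l_1}$ if necessary, Lemma~\ref{lem:crit}(i) bounds the total weight of the crossing paths of length $l$ with a given starting point by
\[
C\,\Pi_{l-1}\sum_{y:\,s_y>S_l}\frac{M_y}n\le C\,\Pi_{l-1}e^{-S_l/2},
\]
where $C$ does not depend on $S_0$. By Lemma~\ref{lem:barrier}(ii), the sum over $l\le l_1$ is at most $Ce^{-S_0/2}$. This gives (b) once $S_0$ is large.

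The last step of a crossing path goes to an older vertex. So a bad path only uses stubs of vertices $z$ with $s_z\le S_{l_1}=o(\log n)$. By \eqref{eq:crude}, the bad paths through such a vertex $z\notin A\cup B$ have total weight at most $n^{o(1)}M_z^2/n\le n^{-1/3+o(1)}$. This is (c).

For $l>l_1$, the four skipped factors each exceed $\sqrt{\log n}$, so
\[
\Pi_{l-1}e^{-S_l/2}\le(\log n)^{-2}\,\Pi^+_{l+3}\,e^{-S^+_{l+4}/2}.
\]
The residual crossing paths therefore have total weight at most $CN(\log n)^{-2}$. The other residual paths stay below the barrier from both ends. Cutting them at their middle vertex, and using $\Pi_\ell^2\le e^{S_\ell}\le n/x_*$, we bound their total weight by
\[
CN^2k\,\Pi_\ell^2\,\frac{\log n}n\le\frac{C(\log n)^4}{x_*}.
\]
This proves (d).

\subsection{Second moment}

We prove part (iii) of Lemma~\ref{lem:moments}. Call a path \emph{short} if its length is at most $r+\lceil\sqrt{\log n}\rceil$. Let $\cQ_j$ consist of the short paths starting at $u_j$ or $v_j$ and, when $\gamma>\frac12$, of the regular paths of length at most $D$ from $u_j$ to $v_j$. Every bad event can be extended through the traps to a path of $\cQ_j$. Hence $\cF_j$ is determined by the set of open paths in $\cQ_j$. By \eqref{eq:crude} and Lemma~\ref{lem:sharp}(i), the total weight of $\cQ_j$ is at most $n^{o(1)}$.

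For a stub $e$, let $Z_e$ be the number of indices $j$ such that some open path of $\cQ_j$ uses $e$. Resampling $e$ changes $X$ by at most the sum of the old and new values of $Z_e$. The Efron--Stein inequality \cite{Ste} gives
\[
\Var X\le2\sum_e\E[Z_e^2]\le C\log n\sum_{i,j\le J}\ \sum_{\pi\in\cQ_i}\P\big(\pi\text{ is open and shares an edge with an open path of }\cQ_j\big).
\]
The terms with $i=j$ contribute at most $Jn^{o(1)}$.

Let $i\ne j$. By the same two estimates, the paths of $\cQ_i$ that contain $u_j$ or $v_j$ have total weight at most $n^{-1+o(1)}$. Take any other $\pi\in\cQ_i$, and condition on its being open.

If an open short path of $\cQ_j$ meets $\pi$, then its portion up to the first visit to $\pi$ is open and uses no edge of $\pi$. By \eqref{eq:crude}, this has conditional probability at most $n^{o(1)}\max_zM_z/n\le n^{-1/2+o(1)}$.

If $\gamma>\frac12$ and an open regular path from $u_j$ to $v_j$ of length at most $D$ meets $\pi$, consider its portions before the first visit to $\pi$ and after the last one. They use no edge of $\pi$, and their total length is at most $D$. Since $\nu^D\le n^{1+o(1)}$, Lemma~\ref{lem:sharp}(i) and \eqref{eq:reg} bound the conditional probability by
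\[
n^{o(1)}\,\nu^D\max_{z\text{ regular}}\frac{M_z^2}{n^2}\le n^{-1/6+o(1)}.
\]
Altogether $\Var X\le n^{o(1)}(J+J^2n^{-1/6})\le n^{1/6+o(1)}$. This completes the proof of Lemma~\ref{lem:moments}.\qed

\appendix
\section{Random walk estimates}\label{app:RW}

\subsection{The killed walk}

\begin{lemma}\label{lem:q}
Let $\gamma>\frac12$, and let $q_\ell$ be defined by \eqref{eq:q}. For all $\ell\ge1$, all directions $d,d'$ and all $s\ne t$ in $[0,\infty)$,
\[
q_\ell(s,d;t,d')\le C(1+s)(1+t)\,\ell^{-3/2}.
\]
If $s,t\le\log2$ and $\ell$ is large enough, then $q_\ell(s,+;t,+)\ge c\,\ell^{-3/2}$.
\end{lemma}

\begin{proof}
Rescaling space, we may take steps of rate $1$. The lower bound then concerns $s,t\le1$. Fix $(t,d')$. For $z\in(0,1)$, set $Q_d(s)=\sum_{\ell\ge1}z^{\ell-1}q_\ell(s,d;t,d')$, and put
\[
a=1-\rho z,\qquad b=(1-\rho)z,\qquad\varkappa=\sqrt{a^2-b^2}=\sqrt{(1-z)(1+(1-2\rho)z)} .
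\]
Differentiating the equation $Q=q_1+z\nu^{-1}\sK_\infty Q$ shows that, away from $s=t$,
\[
Q_+'=aQ_+-bQ_-,\qquad Q_-'=bQ_+-aQ_- .
\]
In addition $Q$ is bounded, $Q_-(0)=0$, and $(Q_+,Q_-)$ jumps by $(-\ind{d'=-},\ind{d'=+})$ at $s=t$. The differential system has the solutions
\[
U(s)=\Big(\cosh\varkappa s+a\frac{\sinh\varkappa s}\varkappa,\ b\frac{\sinh\varkappa s}\varkappa\Big),\qquad
V(s)=e^{-\varkappa s}\Big(\frac b{a+\varkappa},\ 1\Big),
\]
and $U_+V_--U_-V_+=1$. Consequently
\[
Q_d(s)=U_d(s)V_{d'}(t)\quad\text{if }s<t,\qquad Q_d(s)=V_d(s)U_{d'}(t)\quad\text{if }s>t .
\]

Since $|1-2\rho|<1$, the function $\varkappa^2$ avoids $(-\infty,0]$ on the closed unit disc minus $\{1\}$. It is real on the real axis and has a simple zero at $1$. So, for $z_1>1$ close enough to $1$, $\varkappa$ is analytic with non-negative real part on $\{|z|\le z_1\}\setminus[1,z_1]$. There $a+\varkappa$ does not vanish, and $|Q_d(s)|\le C(1+s\wedge t)$.

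The function $U$ is entire in $z$. Replacing $\varkappa$ by $-\varkappa$ in $V$ adds $2\varkappa U/b$ to it. On the upper side of the cut, $\varkappa=-i\varpi$ with $\varpi\asymp\sqrt{z-1}$. Cauchy's formula, on the circle $|z|=z_1$ and the two sides of the cut, yields
\[
q_\ell(s,d;t,d')=\frac1\pi\int_1^{z_1}\frac\varpi b\,U_d(s)U_{d'}(t)\,z^{-\ell}\,dz+O\big((1+s\wedge t)z_1^{-\ell}\big).
\]
On the cut, $|U_d(s)|\le C(1+s)$. If $z_1$ is close enough to $1$, also $U_+(s)\ge\frac12$ for $s\le1$. Both claims follow from $\int_1^{z_1}\sqrt{z-1}\,z^{-\ell}dz\asymp\ell^{-3/2}$.
\end{proof}

\subsection{Estimates on the barriers}

\begin{lemma}\label{lem:barrier}
If $S_0$ is large enough, then \eqref{eq:barrier} defines increasing sequences $S^\pm_l\geq S_0$ with the following properties.
\begin{enumerate}
\item The numbers $\zeta_l=1-S_l^\pm/S^\pm_{l+1}$ decrease, and $\sum_l\zeta_l^2\le c_0$.
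\item We have $\Pi^+_l\le e^{S_l^+/2}$ and $\Pi_l^-\ge e^{(S_l^--S_0)/2}$, and
\[
\sum_{l\ge1}\Pi^+_{l-1}e^{-S_l^+/2}\le\frac2\Lambda e^{-S_0/2},\qquad
\sum_{l\ge1}\frac{e^{S^-_l/2}}{S_l^-\,\Pi_l^-}\le2e^{S_0/2}.
\]
\item We have $\cT(S^\pm_l)=l+O(1)$. In particular $S_l^\pm\sim2l\log l$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $S_l$ for $S_l^\pm$, and let $\Delta(S)=2\log(\Lambda S)\pm1/S$. For large $S$, the map $S\mapsto S-\Delta(S)$ is increasing and $\Delta(S)/S$ is decreasing. So the sequence is well defined, and $\zeta_l=\Delta(S_{l+1})/S_{l+1}$ decreases. As $S_l-S_{l-1}\asymp\log S_l$, comparison with integrals gives
\begin{equation}\label{eq:int}
\sum_l\zeta_l^2\le C\int_{S_0}^\infty\frac{\log S}{S^2}\,dS,\qquad
\sum_l\frac1{S_l\log S_l}\le C\int_{S_0}^\infty\frac{dS}{S\log^2S}<\infty .
\end{equation}
The first bound proves (i).

Let $H_l=\sum_{i=1}^l1/S_i$. Summing \eqref{eq:barrier} gives
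\[
\Pi_l^\pm=\exp\Big(\frac{S_l-S_0}2\mp\frac{H_l}2\Big).
\]
Together with $\sum_le^{-H_l/2}/S_l\le\int_0^\infty e^{-x/2}dx=2$, this proves (ii).

Finally, with $L=\log(\Lambda S)$,
\[
\cT'(S)=\frac1{2L}-\frac1{2S\log S},\qquad\cT''(S)=-\frac1{2SL^2}+O(S^{-2}),\qquad\cT'''(S)=O(S^{-2}).
\]
Taylor's formula yields
\[
\cT(S)-\cT(S-\Delta(S))=\Big(1-\frac1S\Big)+\frac1S+O\Big(\frac1{S\log S}\Big)=1+O\Big(\frac1{S\log S}\Big).
\]
Summing along the sequence and using \eqref{eq:int} proves (iii).
\end{proof}

\section{Concerning assumptions for preferential attachment graphs}\label{app:PA}

Let $\gamma=\frac{m+\delta}{2m+\delta}$ and $\sigma=\frac{m+\delta+1}{m+\delta}$, and put $\vartheta_j=j\psi_j/\gamma$. The two parameters of $\psi_j$ add up to $(2m+\delta)j-2m$. The formula for the moments of a Beta variable gives
\[
\E[\vartheta_j]=1+O(1/j),\qquad\E[\vartheta_j^2]=\sigma+O(1/j),\qquad\sup_j\E[\vartheta_j^6]<\infty .
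\]
For $p\in\{1,2,3\}$, the series $\sum_jj^{-2/3}(\vartheta_j^p-\E[\vartheta_j^p])$ has independent centred terms with summable variances. It converges almost surely. By Kronecker's lemma, almost surely,
\[
\sum_{j\le n}\vartheta_j=n+O(n^{2/3}),\qquad\sum_{j\le n}\vartheta_j^2=\sigma n+O(n^{2/3}),\qquad\sum_{j\le n}\vartheta_j^3=O(n).
\]
In particular $\psi_j\to0$. By \eqref{eq:polya} and summation by parts,
\[
\log W_n=\sum_{j=2}^n\big(\psi_j+O(\psi_j^2)\big)=\gamma\log n+\log\lambda+O(n^{-1/3})
\]
for some random $\lambda>0$. This is \eqref{H1} with $\alpha=\frac13$. Since $w_j=\psi_jW_j$, we get $\xi_j=\vartheta_j(1+O(j^{-1/3}))$, and \eqref{H2} follows.

For $\delta>0$, \eqref{eq:const} gives the value of $\nu$ stated in Corollary~\ref{cor}. For $\delta=0$ we have $\gamma=\frac12$ and $\tau=\sqrt{m^2-1}$. The roots of $\tau+2mx+\tau x^2$ are then $-(m\pm1)/\tau$, so that $\Lambda^{-1}=\log\frac{m+1}{m-1}$. Theorems~\ref{thm:1} and~\ref{thm:2} hold conditionally on the weights, with an almost surely finite constant and a deterministic centring. Corollary~\ref{cor} follows by dominated convergence.\qed

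\end{document}
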